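\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\begin{document}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\Sch}{{\cal R}}
\newcommand{\TA}{{\cal T}}
\newcommand{\LL}{{\cal L}}
\newcommand{\DB}{{\bf D}}
\newcommand{\U}{{\bf U}}
\newcommand{\In}{{\it In}}
\newcommand{\Out}{{\it Out}}
\newcommand{\dom}{{\it dom}}
\newcommand{\val}{{\it val}}
\newcommand{\specattrs}{{\it Specattrs}}
\newcommand{\true}{{\bf true}}
\newcommand{\false}{{\bf false}}
\newcommand{\onto}{\mathbin{\upharpoonright}}
\newcommand{\bigjoin}{\mathop{\mbox{\Large$\Join$}}\limits}
\newcommand{\const}[1]{\langle #1 \rangle}
\newcommand{\qed}{\hspace*{1em}\hfill\rule{1.2ex}{1.2ex}}

\newtheorem{theor}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Polymorphic completeness \\ and the relational algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
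\maketitle

\begin{abstract}
We answer the question, raised by Van den Bussche and Waller, of how a
basic polymorphic query language should be designed. Call a polymorphic
query \emph{parametric} if it commutes with lossless recodings of the
columns it does not name. We prove that the relational algebra, extended
with a loop over tuples and a type-directed projection, expresses exactly
the parametric queries whose instances are first-order. This language has
principal types. We then prove that operators cannot replace the loop: no
finite set of derived operators is complete, nor is any infinite set of
bounded arity. If expressions may reserve attribute names for their own
use, completeness remains impossible for parametric operators of bounded
arity and arbitrary power, and for operators of linear width. It becomes
possible when these restrictions are lifted too.
\end{abstract}

\section{Introduction}

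Many familiar operations on relations are derived from the primitives of
the relational algebra. The semijoin of $r$ and $s$ is a projection of
their join. So is their composition, which forgets the attributes on which
the join was made. Division is a difference of two projections. Each of
these derivations, however, has to list attributes. If $r$ has the
attributes $A$ and $B$, then
$$ \pi_{A,B}(r \Join s) $$
is the semijoin, but once a column is added to $r$ the expression must be
rewritten. Van den Bussche and Waller \cite{vw} proved that this cannot be
helped: no single expression computes the semijoin for all types of $r$
and $s$. We can make the semijoin a primitive, but the same question then
returns for composition, or for the test whether the attributes that $r$
shares with $s$ form a key for $r$.

Does this process come to an end? More generally, which queries should we
expect to write without knowing the schema, and in which language? The
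paper \cite{vw} closes with this design problem. For a fixed schema it was
settled by Codd \cite{codd}, who gave a yardstick, the relational calculus,
and a finite algebra that meets it.

In this paper we settle the polymorphic problem. Our yardstick comes from
logical data independence. A query that does not name certain columns
should not notice when they are renamed, split, merged, or otherwise
recoded without loss. We call such queries \emph{parametric}. The results
are as follows.
\begin{itemize}
\item
\emph{There is a small complete language} (Theorem~\ref{complete}). Add to
the algebra a loop over the tuples of a relation, and an operator that
removes from one relation the attributes of another. The resulting
language expresses exactly the parametric queries that are first-order at
each type. Its principal types are the type formulas of \cite{vw}. The same
class arises, without mention of general recodings, from families of
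queries whose size is bounded when a list of attributes counts as one
symbol.
\item
\emph{There is no complete algebra} (Theorem~\ref{noalgebra}). For every
$k \geq 2$, some query of this language over $k+1$ relations cannot be
written using derived operators with at most $k$ arguments, even if all
of them are available. A derived operator here may be given by an
unrelated algebra expression at every type.
\item
\emph{We determine what it takes to get around this}
(Theorems~\ref{reserved} and~\ref{universal}). A complete algebra of
bounded arity must reserve an attribute name, must contain a
non-parametric operator, and must use intermediate results of superlinear
width. With all three concessions, three extra operators suffice.
\end{itemize}
So Codd's equivalence of calculus and algebra has no polymorphic
counterpart. In practical terms, a correlated subquery can be translated
into flat algebra once the schema is known, but in general not before.

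Type inference for database languages goes back to the work of Buneman and
Ohori on Machiavelli \cite{bo}. After \cite{vw}, Vansummeren showed that
typability in the relational algebra is NP-complete \cite{vansummeren},
and type inference was extended to the nested calculus \cite{nnrc}; see
also the survey \cite{crash}. The results on polymorphic expressive power
that we know of concern individual operators, and we know of no earlier
completeness theorem or impossibility theorem in this setting.
Completeness has been studied for languages that treat attribute names as
data \cite{gls,wyss}, which is what a parametric query must not do. Our
yardstick adapts to columns the genericity of Chandra and Harel \cite{ch}
and the parametricity of Reynolds \cite{reynolds}; these two notions were
related for query languages by Beeri, Milo and Ta-Shma \cite{bmt}. Our loop
is the big union of the nested relational calculus \cite{bntw}.

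It is classical that the first-order operations on \emph{binary} relations
are not finitely generated, because finitely many of them need only
boundedly many variables; see \cite{bogaerts} for this and for recent
results of the kind. That argument does not apply here, since one
polymorphic operator may use unboundedly many variables, and
Theorem~\ref{universal} shows that this makes a real difference. Hierarchy
theorems for generalized quantifiers \cite{hella,hlv} likewise concern
relations of fixed arity. We do borrow tools from finite model theory:
extension properties of random structures \cite{fagin}, the parity
construction of Cai, F\"urer and Immerman \cite{cfi}, used much as Hella
\cite{hella} used it, and Rossman's lower bound for cliques \cite{rossman}.

\section{Preliminaries}

\subsection{Types, databases, and expressions}

We fix countably infinite sets of relation variables, of attribute names,
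and of data elements. The last is denoted by $\U$ and contains $0$ and $1$.
A \emph{schema} $\Sch$ is a finite set of relation variables, a \emph{type}
is a finite set of attributes, and a \emph{type assignment} $\TA$ gives a
type to each $r \in \Sch$. The tuples of type $X$ are the elements of
$\U^X$, and $t[X]$ denotes restriction. A relation is a finite set of
tuples of one type. A database of type $\TA$ gives each $r$ a relation of
type $\TA(r)$. The two relations of empty type serve as $\true$ and
$\false$.

The \emph{relational algebra} is built from relation variables and constant
relations $\const{A:c}$ by the operators
$$ \cup,\quad -,\quad \Join,\quad \times,\quad \sigma_\theta,\quad
\pi_{A_1,\ldots,A_n},\quad \rho_{A/B},\quad \widehat\pi_A. $$
Here $\const{A:c}$ has type $\{A\}$ and holds the single value $c$, the
operator $\rho_{A/B}$ renames $A$ to $B$, and $\widehat\pi_A$ removes $A$.
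The operands of $\cup$ and $-$ must have equal types, and those of $\times$
disjoint types. The attributes named by a unary operator must be present,
except for the $B$ of $\rho_{A/B}$, which must be absent. Unless we say
otherwise, $\theta$ is a Boolean combination of equalities between
attributes and constants. Constant relations are standard \cite{ahv} but
are not in the grammar of \cite{vw}; they only strengthen our negative
results. We write $\const{X}$ for the relation holding the all-zero tuple
of type $X$. It is expressible, as are $\true$ and $\false$. An empty join
means $\true$.

A query on databases of one fixed type is \emph{first-order} if an algebra
expression computes it. We use Codd's theorem in the following form
\cite[Chapter~5]{ahv}. A first-order query is defined by a first-order
formula with equality and constants, whose variables may range over any set
containing these constants and the values in the database. Conversely, every
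such formula, evaluated over exactly these constants and values, defines a
first-order query.

\subsection{Type formulas}

The \emph{pattern} of an attribute $A$ under $\TA$ is the set
$\{r \in \Sch \mid A \in \TA(r)\}$. A \emph{type formula} consists of
\begin{enumerate}
\item a finite set $S$ of \emph{special attributes};
\item for each $A \in S$, sets of patterns $\Out_A \subseteq \In_A$;
\item sets of patterns $\Out \subseteq \In$, with $\emptyset \in \In - \Out$.
\end{enumerate}
For $A \notin S$ put $\In_A = \In$ and $\Out_A = \Out$. The formula
\emph{admits} $\TA$ if the pattern of every attribute $A$ is in $\In_A$.
The \emph{output type} then consists of the attributes $A$ whose pattern is
in $\Out_A$. This is the formalism of \cite{vw}, with one type variable for
each nonempty pattern in $\In$ and with Boolean formulas replaced by their
sets of models. A type formula is \emph{principal} for an expression if it
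admits exactly the assignments under which the expression is well-typed,
and gives its type under each.

For a nonempty pattern $p$, the \emph{region} $X_p^\TA$ is the set of
non-special attributes with pattern $p$. We omit $\TA$ when it is clear.
The \emph{placement} of $\TA$ maps each special attribute to its pattern.
We write $P$ for $\In - \{\emptyset\}$.

\subsection{Polymorphic queries and operators}

A \emph{polymorphic query} $Q$ has a type formula and, for each admitted
$\TA$, an \emph{instance} $Q_\TA$, which maps databases of type $\TA$ to
relations of the output type. The instances need not be related to each
other. An expression \emph{expresses} $Q$ if it is well-typed under
exactly the admitted assignments and computes $Q_\TA$ under each. This is
the polymorphic equivalence of \cite{vw}.

An \emph{operator} of \emph{arity} $k$ is a polymorphic query over $k$
relation variables, with a chosen type formula. It may be applied to
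expressions whose types it admits. It is \emph{derived} if all its
instances are first-order. The primitives of the algebra are derived
operators of arity at most two, where a symbol with parameters, such as
$\rho_{A/B}$, stands for one operator for each choice of the parameters.
Thus finitely many operator symbols give a set of operators of bounded
arity.

We write $\specattrs(e)$ for the set of all special attributes of the
operators occurring in $e$. Every attribute of a subexpression of $e$
occurs in the type assignment or belongs to $\specattrs(e)$.

\section{Examples of polymorphic queries}

Let $e_1 \ominus e_2$ remove from $e_1$ the attributes of $e_2$. Then
$$ e_1 \onto e_2 \;:=\; e_1 \ominus (e_1 \ominus e_2) $$
projects $e_1$ onto the attributes it shares with $e_2$. Semijoin and
composition become
$$ (r \Join s) \onto r \qquad {\rm and} \qquad
(r \Join s) \ominus (r \onto s). $$
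To test whether the attributes that $r$ shares with $s$ form a key for
$r$, we compare two tuples of $r$. The usual method is to rename one copy
of $r$, but we cannot rename attributes that we do not know. So we let a
variable $x$ run through the one-tuple subrelations of $r$:
$$ \true - \bigcup_{x \in r} \pi_\emptyset
\bigl( (r \Join (x \onto s)) - x \bigr). $$

Suppose now that $r$ and $s$ both have the columns {\it First} and
{\it Last}, and that we merge these, without loss, into one column
{\it Name}. The key test gives the same answer as before. The semijoin gives
the same tuples, with the two columns merged. In contrast, the query that
selects the tuples all of whose values are equal does notice the change.
It depends on how the information is divided over columns that it never
names. The next section makes this distinction precise.

\section{Parametricity and completeness --- Formal definitions}

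\subsection{Recodings}

Fix a type formula, and let $\TA$ and $\TA'$ be admitted assignments with
the same placement. A \emph{recoding} $f$ from $\TA$ to $\TA'$ consists of
an injection
$$ f_p : \U^{X_p^\TA} \to \U^{X_p^{\TA'}} $$
for each $p \in P$. It acts on a tuple of $r$ by applying $f_p$ to the part
in region $p$, for each $p \in P$ containing $r$, and leaving the special
attributes alone. It acts on output tuples in the same way, using the
$p \in \Out$. A recoding is \emph{simple} if each $f_p$ copies the old
columns to distinct new columns and fills the remaining ones with $0$.

\begin{defin} \rm
A polymorphic query $Q$ is \emph{parametric} if it has a type formula such
that
$$ Q_{\TA'}(f(\DB)) = f(Q_\TA(\DB)) $$
for all recodings $f$ from $\TA$ to $\TA'$ and all databases $\DB$ of type
$\TA$. It is \emph{data independent} if it has a type formula such that
this holds for all simple recodings.
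\end{defin}
For a parametric operator we always choose such a type formula. Data
independence asks only that renaming unnamed columns, or adding a column
with a default value, does no harm.

\subsection{The language $\LL$}

We obtain $\LL$ by adding two constructs to the relational algebra:
$$ {\TA \vdash e_1:\tau_1 \quad \TA \vdash e_2:\tau_2 \over
\TA \vdash e_1 \ominus e_2 : \tau_1 - \tau_2}
\qquad\qquad
{\TA \vdash e_1:\tau_1 \quad \TA, x{:}\tau_1 \vdash e_2:\tau_2 \over
\TA \vdash \bigcup_{x \in e_1} e_2 : \tau_2} $$
The value of $e_1 \ominus e_2$ is the projection of $e_1$ onto
$\tau_1 - \tau_2$; the contents of $e_2$ are ignored. The \emph{loop}
$\bigcup_{x \in e_1} e_2$ binds the relation variable $x$. Its value is the
union, over all tuples $t$ of $e_1$, of the value of $e_2$ for $x = \{t\}$.
For an expression of $\LL$, the set $\specattrs(e)$ consists of the
attributes that it names.

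\subsection{Bounded queries}

Let an expression of $\LL$ \emph{mention} the set $\{A_1,\ldots,A_n\}$ for
each of its projections $\pi_{A_1,\ldots,A_n}$, and the set $\{A\}$ for
each attribute $A$ that it names in any other way.

\begin{defin} \rm
A polymorphic query $Q$ is \emph{bounded} if there is a number $h$ such
that each instance $Q_\TA$ is computed, under $\TA$, by some expression
$e_\TA$ of $\LL$ that mentions at most $h$ sets.
\end{defin}
The expressions $e_\TA$ may vary arbitrarily with $\TA$. In particular, $Q$
is bounded if its instances have safe tuple calculus definitions of bounded
size, where a condition $t[X] = t'[X]$ has unit size however long $X$ is.

\subsection{The main theorems}

\begin{theor}[Polymorphic completeness] \label{complete}
For a polymorphic query $Q$, the following are equivalent:
\begin{enumerate}
\item $Q$ is expressed by an expression of $\LL$.
\item $Q$ is parametric and all its instances are first-order.
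\item $Q$ is data independent and bounded.
\end{enumerate}
Moreover, a principal type formula can be computed for every expression of
$\LL$.
\end{theor}
We call these the \emph{parametric first-order queries}.

\begin{theor}[No complete algebra] \label{noalgebra}
For every $k \geq 2$ there is a parametric first-order query over $k+1$
relation variables that is not expressed by any expression built from
derived operators of arity at most $k$.
\end{theor}
Hence no extension of the relational algebra by finitely many derived
operator symbols expresses all of $\LL$. The next two sections prove these
theorems.

\section{Proof of the completeness theorem}

\subsection{From expressions to parametric queries}

\begin{lemma} \label{sound}
Let $e$ be an expression of $\LL$, and let $S \supseteq \specattrs(e)$ be
finite. We can compute a principal type formula for $e$ with special
attributes $S$. The query expressed by $e$ commutes with all recodings for
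this formula, and its instances are first-order. Moreover, there is a
constant $c_e$ such that, under an assignment with $n$ attributes, $e$ is
equivalent to an algebra expression all of whose subexpressions have at
most $c_e(n+1)$ attributes.
\end{lemma}
{\bf Proof.}
Every typing rule treats each attribute separately. Given an attribute $A$
and a pattern $p$, we can therefore run the rules for $A$ alone. Either a
rule is violated, or we learn which subexpressions have $A$ in their type.
This determines $\In_A$ and $\Out_A$. The run is the same for all
$A \notin S$, and for these the empty pattern violates no rule and puts $A$
in no type. So we have a principal type formula.

It also follows that the type of a subexpression consists of special
attributes, determined by the placement, and of whole regions $X_p$, for a
set of $p \in P$ that does not depend on the admitted assignment. So a
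recoding $f$ acts injectively on the tuples of every subexpression. By
induction, evaluation commutes with $f$, for all values of the bound
variables. For $\cup$ and $-$ this follows from injectivity. For $\Join$
and $\times$, two tuples agree on their common attributes if and only if
their images do. The operators $\pi$ and $\ominus$ discard only whole
regions and special attributes, and $\sigma$, $\rho$, $\widehat\pi$ and the
constants touch only special attributes. In a loop, $f$ matches the tuples
of the two ranges one to one.

Under a fixed assignment, $\ominus$ is a projection. The usual translation
into first-order logic extends to loops, with $x$ becoming a tuple of
existentially quantified variables. The resulting formula has $O(n+1)$
variables. Translating it back, one subformula at a time, gives an algebra
expression with $O(n+1)$ attributes in each subexpression.
\qed

\bigskip
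This proves the last claim of Theorem~\ref{complete}, and shows that
statement~1 implies statements 2 and~3.

\subsection{From parametric queries to expressions} \label{secconstruct}

Let $Q$ be parametric with first-order instances. We construct an
expression for it in four steps.

\paragraph{Inspecting the types.}
To \emph{trim} an expression to a pattern $p$ is to apply $\onto s$ for
each $s \in p$ and $\ominus\, s$ for each $s \in \Sch - p$. For nonempty
$p$, let $\dom_p$ be the union, over $r \in p$, of $r \ominus \const{S}$
trimmed to $p$. It has type $X_p$, and holds the $X_p$-parts of all tuples
in the database.

For $A \in S$ and any pattern $p$, let $\const{A:c}_p$ be $\const{A:c}$
trimmed to $p$. It equals $\const{A:c}$ if $A$ has pattern $p$, and $\true$
otherwise. Hence
$$ {\it test}_{A,p} := \pi_\emptyset(\const{A:0}_p - \const{A:1}_p) $$
is true exactly when $A$ has pattern $p$. All these expressions are
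well-typed under every assignment.

The expression $\true \cup e$ is well-typed only when $e$ has empty type,
and is then true. Let $G$ be the join of the expressions
$\true \cup \dom_p$ for $p \notin \In$, and $\true \cup \const{A:0}_p$ for
$A \in S$ and $p \notin \In_A$. Then $G$ is well-typed under exactly the
admitted assignments, and is always true. If no assignment is admitted,
$G$ expresses $Q$, so assume otherwise.

\paragraph{Reducing to one column per region.}
Fix the placement $\kappa$ of some admitted assignment. Let $\TA_\kappa$
have this placement and exactly one attribute $B_p$ in each region
$p \in P$. Let $\varphi$ be a formula for $Q_{\TA_\kappa}$, and let $C$ be
a finite set containing $0$ and the constants of $\varphi$. We may assume
that $\varphi$ is built with $\neg$, $\land$ and $\exists$ from atoms
$x=y$, $x=c$ and $r(\bar x)$.

Choose an attribute $E \notin S$, and put
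$$ \dom_\val := \bigcup_{c \in C} \const{E:c} \;\cup
\bigcup_{r \in \Sch,\ A \in S}
\rho_{A/E}\,\pi_A \bigl( r \Join (\const{S} \ominus r) \bigr), $$
where the unions are ordinary finite ones. This expression is always
well-typed, even if $E$ occurs in the input. It holds $C$ and the values in
the special columns of the database.

Now let $\TA$ be admitted with placement $\kappa$, and let $\DB$ have type
$\TA$. Choose a recoding $f$ from $\TA$ to $\TA_\kappa$ such that the ranges
of the $f_p$, viewed as subsets of $\U$, are pairwise disjoint, avoid $C$,
and avoid the values in the special columns of $\DB$ and of $Q_\TA(\DB)$.
The values of $f(\DB)$, together with $C$, then fall into disjoint
\emph{sorts}: the sets $f_p(\dom_p)$ for $p \in P$, and the set
$\dom_\val$. We evaluate $\varphi$ over the union of these sorts.

\paragraph{Translating the formula.}
We represent an element of sort $s$ by the corresponding one-tuple
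subrelation of $\dom_s$. For each subformula $\psi$, and each assignment of
sorts to its free variables, we define an expression $[\psi]$ of empty
type.
\begin{itemize}
\item
$[x=y]$ is $\pi_\emptyset(x \Join y)$ if $x$ and $y$ have the same sort,
and $\false$ otherwise.
\item
$[x=c]$ is $\pi_\emptyset(x \Join \const{E:c})$ if $x$ has sort $\val$, and
$\false$ otherwise.
\item
Let an atom on $r$ have variables $x_p$ in the columns $B_p$ and variables
$y_A$ in the special columns $A$. If each $x_p$ has sort $p$ and each $y_A$
has sort $\val$, its translation is
$$ \pi_\emptyset \Bigl( r \Join \bigjoin_p x_p \Join
\bigjoin_A \rho_{E/A}(y_A) \Bigr). $$
Otherwise it is $\false$.
\item
$[\neg\psi]$ is $\true - [\psi]$, and $[\psi \land \psi']$ is
$[\psi] \Join [\psi']$.
\item
$[\exists x\, \psi]$ is the union, over all sorts $s$, of
$\bigcup_{x \in \dom_s} [\psi]$, with $x$ given sort $s$.
\end{itemize}
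These expressions do not depend on $\TA$, $\DB$ or $f$. By induction,
$[\psi]$ is true on $\DB$ if and only if $\psi$ holds in $f(\DB)$ of the
elements represented.

The free variables of $\varphi$ are $x_p$ for $p \in \Out$ and $y_A$ for $A$
in $S_\kappa := \{A \in S \mid \kappa(A) \in \Out_A\}$. Let $e_\kappa$ be
$$ [\varphi] \Join \bigjoin_{p \in \Out} x_p \Join
\bigjoin_{A \in S_\kappa} \rho_{E/A}(y_A) \Join \const{S - S_\kappa}, $$
enclosed in loops that let each $x_p$ run through $\dom_p$ and each $y_A$
through $\dom_\val$. By parametricity, $\varphi$ defines $f(Q_\TA(\DB))$ on
$f(\DB)$. In each tuple of that relation, the value of $B_p$ lies in the
range of $f_p$ and so has sort $p$. The special values lie in no such range
and so have sort $\val$. The loops therefore miss no answer, and $e_\kappa$
computes $Q_\TA(\DB)$, padded with zeros on $S - S_\kappa$.

\paragraph{Combining the placements.}
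Under \emph{every} assignment, each $e_\kappa$ is well-typed with the same
type $S \cup \bigcup_{p \in \Out} X_p$. So we may form the union $e'$, over
all $\kappa$, of the expressions
$e_\kappa \Join \bigjoin_{A \in S} {\it test}_{A,\kappa(A)}$. Only the term
for the actual placement contributes to it. Finally,
$$ G \Join \Bigl( e' \ominus
\bigjoin_{A \in S,\ p \notin \Out_A} \const{A:0}_p \Bigr) $$
removes the padding and expresses $Q$. Thus statement~2 implies
statement~1.

\subsection{From bounded queries to parametric queries}

Let $Q$ be data independent and bounded, with bound $h$. Its instances are
first-order by Lemma~\ref{sound}. We show that it is parametric.

Call an admitted assignment \emph{wide} if each region $p \in P$ has more
than $2^h$ attributes. Let $\TA$ be wide. In each of these regions, two
attributes $B \neq B'$ belong to the same sets mentioned by $e_\TA$. They
are then named only by projections, and always together, so every
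subexpression has both or neither. By the induction used for
Lemma~\ref{sound}, $Q_\TA$ commutes with every permutation of
$\U^{\{B,B'\}}$ applied to these two columns. Permuting the attributes of a
region is a simple recoding. So, by conjugation, $Q_\TA$ commutes with such
\emph{two-column permutations} on any two columns of a region.

We claim that if $|X| \geq 2$, every injection from a finite set
$R \subseteq \U^X$ into $\U^X$ extends to a composition of two-column
permutations. Fix $B \in X$. For each other column $B'$ in turn, apply a
permutation of $\U^{\{B,B'\}}$ that sends the finitely many pairs occurring
to pairs with $0$ in $B'$. This maps $R$ injectively to tuples that are
zero outside $B$. Do the same for the image of $R$. A permutation of the
values in column $B$ matches the two results, which proves the claim.

Now let $f$ be any recoding from $\TA$ to $\TA'$, and let $\DB$ have type
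$\TA$. Choose a wide $\TA''$ with simple recodings $g$ from $\TA$ and $g'$
from $\TA'$ to $\TA''$. By the claim, some composition $u$ of two-column
permutations satisfies $ug = g'f$ on all tuples of $\DB$ and of
$Q_\TA(\DB)$. Then
$$ g'(Q_{\TA'}(f\DB)) = Q_{\TA''}(g'f\DB) = Q_{\TA''}(ug\DB)
= ug(Q_\TA(\DB)) = g'f(Q_\TA(\DB)). $$
Since $g'$ is injective, $Q$ commutes with $f$. This completes the proof of
Theorem~\ref{complete}. \qed

\bigskip
We note two consequences. The first follows by applying the theorem to a
query that always returns the empty relation. The second holds because, by
Lemma~\ref{sound}, we may give two expressions the same special attributes,
and a parametric query is determined by its instances at the $\TA_\kappa$.

\begin{corol}
Every type formula is principal for some expression of $\LL$. Polymorphic
equivalence in $\LL$ reduces effectively to finitely many equivalence tests
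under fixed type assignments.
\end{corol}

\section{No algebra is complete}

We now prove Theorem~\ref{noalgebra}. The idea is to color tuples with more
colors than $k$ relations can tell apart, on a database so symmetric that
there is nowhere else to store a color.

\subsection{The query}

Let $\Sch = \{r_0,\ldots,r_k\}$. A \emph{color} is a nonempty subset of
$\Sch$, so there are $m = 2^{k+1}-1 > 2^k$ colors. The Boolean query $H_k$
has one special attribute $A$. It admits the assignments that give all
relation variables one and the same type $X \cup \{A\}$, with $A \notin X$.
For a color $\gamma$ and $y \in \U^X$, let $N_\gamma(y)$ be the set of
values $a$ such that the tuple $(y,a)$ belongs to exactly the relations in
$\gamma$. Then $H_k$ tests a Helly property:
\begin{quote} \em
For every choice of one tuple $y_\gamma$ for each color $\gamma$, if the
sets $N_\gamma(y_\gamma)$ intersect pairwise, then they have a common
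element.
\end{quote}
The instances of $H_k$ are first-order. It treats $X$-parts as wholes, so it
is parametric.

Suppose that $H_k$ is expressed by $e$, built from derived operators of
arity at most $k$. Choose a type $W \supseteq \specattrs(e) \cup \{A\}$ with
$w := |W| \geq 2$, and assign $W$ to every relation variable. Then
\emph{every subexpression of $e$ has a type contained in $W$.} Each
occurrence of an operator in $e$ now has fixed argument types, and so is
defined by a first-order formula. Let $C$ be the finite set of constants in
these formulas, and let $q$ bound their quantifier ranks.

\subsection{Two colorings}

Let $V \subseteq \U - C$ be a large finite set. A \emph{coloring} $\chi$
gives a color to each $w$-element subset of $V$. In the database
$\DB_\chi$, a tuple belongs to $r_j$ if its values are $w$ distinct
elements of $V$ and the color of their set contains $r_j$.

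Put $\ell = q + mw$. A \emph{demand} is a set $Y \subseteq V$ of at most
$\ell$ elements, together with a map $d$ from its $(w-1)$-element subsets
to colors. A coloring $\chi$ \emph{meets} the demand if some $x \in V - Y$
has $\chi(Z \cup \{x\}) = d(Z)$ for all these subsets $Z$. Fix pairwise
disjoint $(w-1)$-element sets $Y_\gamma \subseteq V$, one for each color,
and let $Y^*$ be their union. A demand is \emph{critical} if
$Y \supseteq Y^*$ and $d(Y_\gamma) = \gamma$ for all $\gamma$.

\begin{lemma} \label{colorings}
If $V$ is large enough, there are colorings $\chi$ and $\chi'$ such that
\begin{enumerate}
\item $\chi$ meets all demands;
\item $\chi'$ meets all demands that are not critical;
\item no $x \in V - Y^*$ has $\chi'(Y_\gamma \cup \{x\}) = \gamma$ for all
$\gamma$.
\end{enumerate}
\end{lemma}
{\bf Proof.}
Choose $\chi$ uniformly at random, and $\chi'$ uniformly among the
colorings satisfying condition~3. That condition constrains the $m$ sets
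$Y_\gamma \cup \{x\}$ separately for each $x$.

Fix a demand $(Y,d)$, non-critical in the case of $\chi'$. Whether an
element $x \notin Y \cup Y^*$ witnesses it depends only on sets whose sole
element outside $Y \cup Y^*$ is $x$. These events are therefore
independent. Each has probability at least $\varepsilon = m^{-2^\ell-1}$.
Indeed, the demand prescribes at most $2^\ell$ colors. If it is not
critical, then by prescribing at most one more we can also ensure that
$Y_\gamma \cup \{x\}$ does not get color $\gamma$, for some $\gamma$.
Conditioning on condition~3 does not lower the probability of such an
event.

So the demand fails with probability at most $(1-\varepsilon)^{|V|-2\ell}$.
There are only polynomially many demands in $|V|$, and the lemma follows.
\qed

\begin{lemma} \label{helly}
$H_k$ is true on $\DB_\chi$ and false on $\DB_{\chi'}$.
\end{lemma}
{\bf Proof.}
Let the sets $N_\gamma(y_\gamma)$ intersect pairwise in $\DB_\chi$. Then
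each $y_\gamma$ lists a $(w-1)$-element set $Z_\gamma \subseteq V$. These
sets are distinct, since otherwise some $w$-element set would have two
colors. A demand with $d(Z_\gamma) = \gamma$ for all $\gamma$ yields a
common element.

In $\DB_{\chi'}$, let $y_\gamma$ list $Y_\gamma$. As $m \geq 3$, no demand
on $Y_\gamma \cup Y_\delta$ is critical, so the sets $N_\gamma(y_\gamma)$
intersect pairwise. A common element would lie outside $Y^*$ and contradict
condition~3.
\qed

\subsection{The expression cannot tell them apart}

Consider a tuple over $V \cup C$ whose type is contained in $W$. Its
\emph{profile} under a coloring records which of its values are equal to
each other and to which constants in $C$. If the values are $w$ distinct
elements of $V$, the profile also records the color of their set. Note that
there is just one profile of this last kind for each color.

\begin{lemma} \label{profiles}
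For each subexpression $e'$ of $e$ there is a set $\Pi$ of profiles such
that, for both $\xi = \chi$ and $\xi = \chi'$, the value of $e'$ on
$\DB_\xi$ consists of the tuples whose profile under $\xi$ is in $\Pi$.
\end{lemma}
{\bf Proof.}
By induction. The case of a relation variable is clear. Let $e'$ apply an
operator to $j \leq k$ arguments, described by $\Pi_1,\ldots,\Pi_j$. Each
color determines $j$ bits, which say whether the profile carrying that
color belongs to $\Pi_1,\ldots,\Pi_j$. As $m > 2^k$, two colors
$\gamma \neq \delta$ have the same bits. Merge them into one color.

View each of the two merged colorings as a structure with universe
$V \cup C$, with constants for $C$, and with a symmetric $w$-ary predicate
for each color. The arguments are defined in both structures by the same
quantifier-free formulas. Substituting these into the formula for the
operator, we get one formula $\psi$, of quantifier rank at most $q$ and with
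at most $w$ free variables, that defines $e'$ in both structures.

Both merged colorings meet \emph{all} demands made in the merged colors. To
see this, read the merged color as $\delta$. The resulting demand never
asks for $\gamma$, so it is not critical. Consequently, a partial
isomorphism between the two structures, or from either one to itself, that
is defined on $C$ and on fewer than $\ell$ elements of $V$ can be extended
to any further element, in either direction. Since $w + q \leq \ell$, the
back-and-forth argument shows that the truth of $\psi$ at a tuple depends
only on its merged profile, and in the same way in both structures. This
gives $\Pi$.
\qed

\bigskip
The expression $e$ has empty type, and the empty tuple has only one
profile. So $e$ has the same value on $\DB_\chi$ and $\DB_{\chi'}$,
contradicting Lemma~\ref{helly}. Theorem~\ref{noalgebra} is proved. \qed

\section{Reserved attribute names}

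The last proof chose an input that already contains every attribute named
by the expression. A language designer might respond by setting some names
aside. We now determine how much this helps.

\begin{defin} \rm
An expression \emph{weakly expresses} $Q$ if there is a finite set of
\emph{reserved} attributes, none of them special for $Q$, such that the
expression is well-typed and computes $Q_\TA$ under every admitted $\TA$ in
which no reserved attribute occurs.
\end{defin}

\begin{defin} \rm
An operator has \emph{width} $g(n)$ if each of its instances, having $n$
attributes in its arguments and output together, is computed by an algebra
expression whose subexpressions have at most $g(n)$ attributes. Arbitrary
selection predicates are allowed in this expression.
\end{defin}
The primitives of the algebra, with any selection predicates, are
parametric and have width $n$. So they are covered by both parts of the
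next theorem.

\begin{theor} \label{reserved}
\begin{enumerate}
\item
For every $k \geq 2$ there is a parametric query over $k+1$ relation
variables, with conjunctive instances, that is not weakly expressed by any
expression built from parametric operators of arity at most $k$, derived or
not.
\item
For every integer $c \geq 1$ there is a parametric query over three
relation variables, with conjunctive instances, that is not weakly
expressed by any expression built from operators of width $c(n+1)$,
whatever their arity.
\end{enumerate}
\end{theor}
In part~1 the operators may count, may recurse, and need not even be
computable. In part~2 they may depend on the types in any way, and may use
order and arithmetic. Neither restriction can be dropped:

\begin{theor} \label{universal}
Let $h$ be an unbounded nondecreasing function with positive integer
values. There are three symbols for derived operators, of arity at most
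three and width $(n+1)h(n)$, that together with the relational algebra
weakly express every parametric first-order query. One reserved attribute
suffices.
\end{theor}

\subsection{Parametric operators}

We prove part~1 of Theorem~\ref{reserved}. Let $N = 2^k$. Color the edges
of the complete bipartite graph $K_{N,N}$ with $1,\ldots,N$ so that each
vertex has one edge of each color. We regard the vertices, and the pairs
$(\varepsilon,b)$ of an edge and a bit, as distinct data elements.

The schema is $\{r_0,\ldots,r_k\}$. There is one special attribute $L$, with
pattern $\{r_0\}$. The nonempty patterns allowed for the other attributes
are the $N$ patterns that contain $r_0$; call their regions
$X_1,\ldots,X_N$. The query $P_k$ asks:
\begin{quote} \em
Are there tuples $t_v$ in $r_0$, one for each vertex $v$, such that
$t_v(L) = v$, and $t_u[X_i] = t_v[X_i]$ for each edge $uv$ of color $i$?
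\end{quote}
This query is parametric and has conjunctive instances. Suppose that $e$
weakly expresses it, using parametric operators of arity at most $k$. Let
each $X_i$ consist of one attribute $B_i$ that is neither reserved nor in
$\specattrs(e)$.

In the database $\DB_0$, the relation $r_0$ holds the following tuples for
each vertex $v$. The value of $L$ is $v$, the value of $B_i$ is
$(\varepsilon,b_i)$ where $\varepsilon$ is the edge of color $i$ at $v$, and
$b_1 + \cdots + b_N$ is even. The other relations are empty. The database
$\DB_1$ is the same, except that the sum is odd at one fixed vertex $o$.
Choosing all bits zero shows that $P_k$ is true on $\DB_0$. It is false on
$\DB_1$, because a sum over all vertices counts the bit of each edge twice.

A tuple, of any type, \emph{uses} an edge $\varepsilon$ of color $i$ if it
has the attribute $B_i$ with a value $(\varepsilon,b)$. To \emph{flip}
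$\varepsilon$ is to change $b$ in that case, and to do nothing otherwise.
Flips commute, and they do not change which edges are used. A relation is
\emph{stable} if it is invariant under flipping all edges of any one cycle.

Let $\varepsilon_1,\ldots,\varepsilon_N$ be the edges at $o$, indexed by
color. We define involutions on tuples. The map $\alpha$ flips
$\varepsilon_1$ in the tuples that use all of
$\varepsilon_1,\ldots,\varepsilon_N$. For $i \neq j$, the map $\beta_{ij}$
flips $\varepsilon_i$ in the tuples that use both $\varepsilon_i$ and
$\varepsilon_j$. Both maps fix all other tuples.

\begin{lemma} \label{twist}
If $R$ is stable and $i \neq j$, then $\beta_{ij}(R) = \alpha(R)$.
\end{lemma}
{\bf Proof.}
We show that, for each tuple $t$, the tuples $\beta_{ij}(t)$ and $\alpha(t)$
are equal or differ by flipping a cycle. As $\alpha$ commutes with flips,
this gives $\beta_{ij}(R) \subseteq \alpha(R)$, and these two sets have the
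same size.

Let $H$ be the set of edges used by $t$, so $|H| \leq N$. If $H$ lacks
$\varepsilon_i$ or $\varepsilon_j$, both maps fix $t$. If $H$ is the set of
all edges at $o$, then either $i=1$ and the maps agree, or we can take a
cycle of length four through $\varepsilon_1$ and $\varepsilon_i$.

In the remaining case $\alpha(t) = t$, and we need a cycle that meets $H$
in $\varepsilon_i$ only. If there is none, $H$ contains a cut that includes
$\varepsilon_i$. A set with $a$ vertices on one side of the graph and $b$ on
the other defines a cut of size $a(N-b) + b(N-a)$. For $1 \leq a,b \leq N-1$
this is at least $2(N-1) > N$. In the other cases it is a multiple of $N$,
and equals $N$ only when a single vertex is cut off. So $H$ is the set of
edges at one vertex. Since $H$ contains $\varepsilon_i$ and
$\varepsilon_j$, that vertex is $o$, a case we have already treated.
\qed

\bigskip
We now show by induction that, for each subexpression $e'$, the relation
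$e'(\DB_0)$ is stable and $e'(\DB_1) = \alpha(e'(\DB_0))$. For relation
variables this holds by construction, since a cycle has zero or two edges at
each vertex.

Let $e'$ apply an operator $\omega$ to arguments whose values on $\DB_0$
are $\bar R$. No $B_i$ is special for $\omega$. Flipping a cycle permutes
the values in each column $B_i$ separately, so it is a recoding for
$\omega$. Hence $\omega(\bar R)$ is stable. Next consider the patterns of
$B_1,\ldots,B_N$ with respect to the arguments of $\omega$. If some $B_i$
has the empty pattern, it occurs neither in the arguments nor in the
output. Then $\alpha$ fixes all of these, and we are done. Otherwise the
$2^k$ attributes share at most $2^k-1$ patterns, so some $B_i$ and $B_j$
with $i \neq j$ lie in the same region. Then $\beta_{ij}$ is a recoding for
$\omega$, and by Lemma~\ref{twist},
$$ \omega(\alpha \bar R) = \omega(\beta_{ij} \bar R)
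= \beta_{ij}\, \omega(\bar R) = \alpha\, \omega(\bar R). $$

Since $\alpha$ fixes the empty tuple, $e(\DB_1) = e(\DB_0)$. This is a
contradiction. \qed

\subsection{Operators of linear width}

For part~2 of Theorem~\ref{reserved} we use Rossman's theorem
\cite{rossman}: for every fixed $m$, constant-depth circuits with unbounded
fan-in that decide whether a graph on $M$ vertices has a clique of size $m$
must have size $\omega(M^{m/4})$.

Put $m = 8c+4$. Our query has no special attributes. It takes $r$ and $s$
of type $X \cup Y$ and $u$ of type $X$, with $X$ and $Y$ disjoint. It asks
whether $s$ has tuples $t_1,\ldots,t_m$ such that $(t_i[X],t_j[Y])$ is in
$r$ for all $i \neq j$. It is parametric and has conjunctive instances.

Suppose that $e$ weakly expresses it, using operators of width $c(n+1)$.
Let $K = |\specattrs(e)|$, and let $X$ and $Y$ each consist of
$w = c(K+1)$ unreserved attributes. Every operator in $e$ is then applied
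with $n \leq 2w+K$. Replace each by the algebra expression for its
instance. We obtain one algebra expression $e^*$ whose subexpressions have
at most
$$ c(2w+K+1) = (2c+1)w $$
attributes.

To encode a loop-free graph on $M$ vertices, take a set $V$ of
$\lceil M^{1/w} \rceil$ data elements, and identify the vertices with
distinct $w$-tuples over $V$. Let $r$ be the edge relation, $s$ the identity
relation on the vertices, and $u$ empty. Then $e^*$ tests for a clique of
size $m$.

Turn $e^*$ into a circuit in the usual way. For each subexpression, and each
tuple of its type over $V$ and the constant relations of $e^*$, one gate says
whether that tuple is present. Projections become disjunctions, selection
predicates are hard-wired, and the other operators need a constant number
of gates per tuple. The circuit has constant depth and size
$O(|V|^{(2c+1)w}) = O(M^{2c+1}) = O(M^{m/4})$, contradicting Rossman's
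theorem. \qed

\subsection{A universal operator}

It remains to prove Theorem~\ref{universal}. The first operator is
$\ominus$. The other two have an attribute $E$ as parameter. The operator
${\it fill}_E(e_1,e_2)$ requires that $e_2$ has type $\{E\}$ and that $e_1$
does not have the attribute $E$. For each value in $e_2$, it returns the
tuple of the type of $e_1$ that has this value everywhere. Both $\ominus$
and ${\it fill}_E$ are derived and have width $n$.

By Theorem~\ref{complete} there are only countably many parametric
first-order queries. For each such $Q$, fix a type formula witnessing
parametricity, and a constant $c_Q$ as in Lemma~\ref{sound}. Give these
queries distinct numbers $j(Q)$ with $h(j(Q)) \geq c_Q$. Also fix distinct
codes $\#p, \#r \in \U$ for all patterns and relation variables.

The operator ${\it eval}_E(d,b,z)$ takes $d$ of a type $W$ without $E$, $b$
of type $W \cup \{E\}$, and $z$ of any type without $E$. Its output type is
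$W$. It returns the empty relation unless all of the following hold:
\begin{itemize}
\item
the number of attributes of $z$ is $j(Q)$ for some $Q$, and $W$ contains
the special attributes of $Q$;
\item
$d$ consists of one tuple, whose values are codes of patterns over the
schema of $Q$;
\item
$Q$ admits the assignment $\TA$ in which the attributes of $W$ have these
patterns and all other attributes have the empty pattern.
\end{itemize}
In that case let $\DB(r) = \pi_{\TA(r)}\, \sigma_{E=\#r}(b)$ for each $r$.
The result is $Q_\TA(\DB)$, padded with zeros to type $W$.

Once the argument types are fixed, so is $Q$, and only finitely many values
of $d$ qualify. The instance is a union, over these values, of a test on
$d$ joined with an algebra expression. So ${\it eval}_E$ is derived. As
$j(Q) \leq n$, its width is at most $c_Q(n+1) \leq h(n)(n+1)$.

Now let $Q$ be given, with special attributes $S$, and reserve some
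$E \notin S$. We reuse the loop-free expressions $\dom_p$ and
$\const{A:c}_p$ of Section~\ref{secconstruct}. Put
\begin{eqnarray*}
a &:=& \const{S} \Join \bigjoin_{r \in \Sch} r, \\
d &:=& \bigjoin_{p \neq \emptyset} {\it fill}_E(\dom_p, \const{E:\#p})
\;\Join \bigjoin_{A \in S,\ p \subseteq \Sch} \const{A:\#p}_p, \\
b &:=& \bigcup_{r \in \Sch} \bigl( r \Join
{\it fill}_E(a \ominus r, \const{E:0}) \Join \const{E:\#r} \bigr),
\end{eqnarray*}
where the union is an ordinary finite one. Let $z := \const{Z}$ for a set
$Z$ of $j(Q)$ attributes other than $E$. Under an admitted assignment
without $E$, the relation $d$ encodes the assignment and $b$ encodes the
database. Hence
$$ {\it eval}_E(d,b,z) \onto \Bigl( \bigjoin_{p \in \Out} \dom_p \;\Join
\bigjoin_{A \in S,\ p \in \Out_A} \const{A:0}_p \Bigr) $$
computes $Q$. \qed

\section{Concluding remarks}

The operator ${\it eval}_E$ is an interpreter that reads its program from a
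type, and nobody would propose it as a primitive. Its purpose is to show
that the hypotheses of Theorems~\ref{noalgebra} and~\ref{reserved} are
needed. The lesson for language design is that a flat polymorphic language
should bind tuple variables. With that, one type-directed projection is all
that has to be added, and the type formulas of \cite{vw} still suffice.

Our negative results concern operators typed by type formulas. They do not
cover operators that manufacture attribute names, for instance by prefixing
every column, or that return nested relations. Part~1 of
Theorem~\ref{reserved} also does not cover operators that assign
identifiers to rows, since these are not parametric.

We leave two questions open. First, Theorem~\ref{complete} is about
selections that test equality. If the instances may use an order on the
data, the parametric queries come to include order-invariant ones, and we
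know no complete language for them. Second, we do not know whether
Theorem~\ref{noalgebra} holds for operators that are neither derived nor
parametric, but merely generic at each type.

\end{document}
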